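\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,bbm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Karlin's occupancy scheme driven by a Markov chain and the painting of a torus by competing random walks}
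\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balls are placed into countably many boxes along the trajectory of a Markov chain with mixing time $\tau$. Consider a sum over the boxes in which each summand is bounded and is determined by the first few balls in its box. The number of occupied boxes and the small counts are sums of this kind. We prove that the Kolmogorov distance between the standardized sum and the normal law is $O((\tau/\sigma)^{2/5})$, where $\sigma$ is the standard deviation of the sum. No further assumption is made on the chain. This extends Dutko's central limit theorem to dependent balls.

The main application is to a conjecture of Miller (2013), according to which the number of sites of the torus $\Z_N^d$ painted by one of two competing random walks is asymptotically normal. We show that this is true for $d\geq 4$ and false for $d=3$. We also obtain central limit theorems for the vacant set of a random walk on $\Z_N^d$, $d\geq 4$, and for the number of distinct words of growing length in a random text.
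\end{abstract}

\noindent 2020 Mathematics Subject Classification: Primary: 60F05, 60J10. Secondary: 60C05, 60G50

\section{Introduction}

\subsection{Definition of the model}\label{sec:model}

In Karlin's occupancy scheme \cite{Karlin}, $n$ balls are thrown independently into countably many boxes, box $x$ being hit with probability $p_x$. The number of occupied boxes is asymptotically normal as soon as its variance diverges, however irregular the probabilities may be. In many natural occupancy problems the balls are dependent. They may be the positions of a random walk or the overlapping words of a text. We shall work with the following scheme, which covers both situations.

Let $(X_t)_{t\geq 0}$ be a Markov chain on a countable set $E$ with transition matrix $P$ and an arbitrary initial distribution. Its {\it mixing time}
$$\tau:=\min\Big\{t\in\N:\ \sup_{z,z'\in E}\|P^t(z,\cdot)-P^t(z',\cdot)\|_{\rm TV}\leq 1/4\Big\}$$
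is assumed finite. There is a countable set of boxes, and each state $z$ carries a set $B(z)$ of at most $b$ boxes. At each time $t=1,\ldots,n$, one ball is put into every box of $B(X_t)$. The pair $(t,X_t)$ is called a {\it visit} to these boxes. Karlin's scheme is the case $\tau=b=1$ with independent $X_t$.

For $r\in\N$, an {\it occupancy statistic of order $r$} is a sum over the boxes
$$F=\sum_x f_x,$$
in which $f_x\in[-1,1]$ is a function of the list of the first $r$ visits to $x$. The function may depend on $x$. The list is shorter if there are fewer than $r$ visits, and $f_x=0$ if it is empty. The number $\cK_n(l)$ of boxes with at least $l$ balls has order $l$. The {\it small count} $\cK^\ast_n(l)$, the number of boxes with exactly $l$ balls, has order $l+1$.

Our principal example is the {\it painting model} of \cite{Miller}. Two independent lazy simple random walks $W^{(1)}$ and $W^{(2)}$ move on the torus $\Z_N^d$, both started from the uniform distribution. A site becomes red forever if $W^{(1)}$ reaches it first, and blue forever if $W^{(2)}$ does. Ties are resolved by a fair coin. Denote by $\mathcal{R}_N$ the final number of red sites. Confirming a conjecture of Pemantle and Peres, Miller \cite[Theorem 1.1]{Miller} proved that, for $d\geq 3$ and some $a_d\in(0,\infty)$,
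\begin{equation}\label{eq:miller}
\Var \mathcal{R}_N~\sim~a_d\times\begin{cases}N^4,& d=3,\\ N^4\log N,& d=4,\\ N^d,& d\geq 5,\end{cases}\qquad N\to\infty.
\end{equation}
On the strength of simulations he conjectured that the limit law is normal, for these tori and for a wider class of vertex-transitive graphs.

\subsection{Main results}

\subsubsection{Limit theorems}

Let $\Phi$ be the standard normal distribution function and $\bar\Phi:=1-\Phi$. For a random variable $F$ with standard deviation $\sd F\in(0,\infty)$, put
$$\dist(F):=\sup_{u\in\R}\big|\Prob\{F-\E F\leq u\sd F\}-\Phi(u)\big|.$$
A sequence of random variables is {\it asymptotically normal} if this distance tends to $0$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every occupancy statistic $F$ of order $r$ with $\sd F>0$ satisfies
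$$\dist(F)\leq C\Big(\frac{rb\tau}{\sd F}\Big)^{2/5}.$$
\end{thm}

Neither reversibility nor stationarity is required, and the chain may vary with $n$. For a fixed chain we obtain a criterion of the same form as for independent balls.

\begin{cor}\label{dutko}
Fix the chain, the sets $B(z)$ and $l\in\N$. Each of the sequences $(\cK_n(l))_{n\in\N}$ and $(\cK^\ast_n(l))_{n\in\N}$ is asymptotically normal if, and only if, its variance tends to infinity.
\end{cor}

For the number of occupied boxes, the hypothesis $\sd F\gg b\tau$ can be checked from hitting probabilities alone.

\begin{thm}\label{lower}
Assume that the chain is stationary and $n\geq 2$. Let $J_x$ be the indicator of the event that box $x$ is visited by time $\lfloor n/2\rfloor$. Then, with an absolute constant $C$,
$$\sd \cK_n(1)\geq \Big(\sum_{x,y}\big(\Cov(J_x,J_y)\big)^2\Big)^{1/2}-Cb\tau.$$
\end{thm}

\subsubsection{Random walks on a torus and words in a text}

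The next theorem decides Miller's conjecture for every torus of dimension at least three.

\begin{thm}\label{paint}
{\rm (a)} If $d\geq 4$, then $\mathcal{R}_N$ is asymptotically normal as $N\to\infty$. More precisely, $\dist(\mathcal{R}_N)$ is $O((\log N)^{-1/5})$ for $d=4$ and $O(N^{-(d-4)/5})$ for $d\geq 5$.

\noindent {\rm (b)} If $d=3$, then every distributional limit point $\zeta$ of $(\mathcal{R}_N-\E\mathcal{R}_N)/\sd\mathcal{R}_N$ satisfies $\E\exp(\kappa\zeta^2)=\infty$ for all $\kappa>0$. In particular, no subsequence has a normal limit.
\end{thm}

\begin{rem}
The proof of part (a) works on any sequence of graphs for which the standard deviation of the number of red sites is of larger order than the mixing time. Part (b), in which the two are of the same order, shows that this requirement cannot be dropped. We do not identify the limit law for $d=3$, and we do not claim that the exponent $2/5$ is the best possible.
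\end{rem}

\begin{cor}\label{vacant}
Let $d\geq 4$ and $u>0$. The number of sites of $\Z_N^d$ which a lazy simple random walk has not visited by time $\lfloor uN^d\rfloor$ is asymptotically normal as $N\to\infty$.
\end{cor}

Now consider a text of independent letters with distribution $(p_a)$ on a countable alphabet. For a word $w=a_1\ldots a_k$, put $p_w:=p_{a_1}\cdots p_{a_k}$. These words are the $k$th generation boxes of the nested Karlin scheme of \cite{IK}. The balls, however, are now the $n$ overlapping windows of length $k$ in one text of length $n+k-1$.

\begin{cor}\label{words}
Let $k$ and $(p_a)$ depend on $n$ in any way, subject to $\max_a p_a\leq p^\ast$ for a fixed $p^\ast<1$. Put
$$\beta_n:=\sum_{|w|=k}\min(1,np_w)^2\,\eee^{-np_w}.$$
If $\beta_n/k^2\to\infty$, then the number of distinct words of length $k$ in the text is asymptotically normal.
\end{cor}

For instance, take $m\geq 2$ equiprobable letters and let $n/m^k$ stay between two positive constants. Then $\beta_n\geq cm^k$. Hence the number of missing words is asymptotically normal, whether it is $m$ or $k$ that grows.

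\subsubsection{Related literature and the method}

Karlin \cite{Karlin} proved central limit theorems for independent balls under regular variation. Dutko \cite{Dutko} showed that a divergent variance suffices for the number of occupied boxes. Hwang and Janson \cite{HJ} added a local limit theorem, and Barbour and Gnedin \cite{BG} treated the small counts. Iksanov and Kotelnikova \cite{IK} obtained functional limit theorems for the small counts in the nested scheme. In all these works the balls are independent, so that Poissonization makes disjoint boxes independent.

For Markov chains there are concentration inequalities in terms of the mixing time, see \cite{Paulin}. We know of no earlier normal approximation for the range under an assumption on the mixing time only. On $\Z^d$, the range of the simple random walk is asymptotically normal for $d\geq 3$ \cite{JP} and is not for $d=2$ \cite{LeGall}. For the painting model, the closest earlier result is \eqref{eq:miller}.

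Normality of the number of missing words underlies the tests of random number generators in \cite{MZ}, and its distribution is investigated in \cite{RR}. For words of fixed length over a growing alphabet we refer to \cite{Rukhin} and the references given there. The variance of the related quantity $\cK_n(2)$, the profile of a suffix tree, is analyzed in \cite{GW}. By Theorem \ref{main}, this profile is asymptotically normal whenever its variance is of larger order than $k^2$.

Our proof has some resemblance to the method of \cite{IK}. There the scheme is Poissonized, the counts are expressed through the epochs at which the boxes are filled, and the covariances which survive Poissonization are bounded by expected small counts. Here Poissonization is applied to the transitions of the chain (Lemma \ref{lem:coupling}). It then creates independence between stretches of time rather than between boxes. The covariance of one box with the whole statistic is charged to the first few filling epochs of that box (Lemma \ref{lem:cov}). These charges can be summed, because a short stretch of time contains few epochs (Lemma \ref{lem:Y}). The resulting bound is in terms of the true variance, which therefore never has to be computed.

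Several standard tools enter as well. The coupling by exponential clocks is known, see \cite{AS}. Resampling of independent inputs goes back to Efron and Stein, and was used for normal approximation in \cite{KL} and \cite{Chatterjee}. The proof of Theorem \ref{lower} uses Hoeffding's decomposition, and that of Corollary \ref{words} uses the induction behind the Lov\'asz local lemma.

Section \ref{sec:aux} contains the auxiliary estimates, from which the results stated above are derived in Section \ref{sec:proofs}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Poissonization of the transitions}

Put $h:=b\tau$ and $Z_j:=X_{j\tau}$. By {\it block} $j\in\N$ we mean the piece $(X_t)_{(j-1)\tau<t\leq j\tau}$ of the trajectory. At most $h$ boxes are visited in one block. The chain is run forever, but no visits are counted after time $n$.

Let $\eta_{j,y}$, $j\in\N$, $y\in E$, be standard exponential, and let $U_j$, $j\in\N$, be uniform on $[0,1]$. All these variables are independent of each other and of $X_0$. Put $\xi_j:=((\eta_{j,y})_{y\in E},U_j)$. Given $Z_{j-1}=z$, define $Z_j$ as the state $y$ which minimizes $\eta_{j,y}/P^\tau(z,y)$. In other words, we run a Poissonized Karlin scheme with probabilities $P^\tau(z,\cdot)$ and move to the box that is filled first. Then use $U_j$ to sample the rest of block $j$ from its conditional distribution given $Z_{j-1}$ and $Z_j$. This construction produces the chain, and block $j$ is a function of $(Z_{j-1},\xi_j)$.

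\begin{lemma}\label{lem:coupling}
Let $X$ and $X'$ be two copies of the chain with arbitrary initial distributions, driven by the same $(\xi_j)$. Put $\rho:=\min\{j\geq 0: Z_j=Z_j'\}$. The blocks of the two copies agree after block $\rho$, and
$$\Prob\{\rho>l\mid X_0,X_0'\}\leq 2^{-l},\quad l\geq 0.$$
The corresponding occupancy statistics satisfy $\sum_x|f_x-f_x'|\leq 4h\rho$. Consequently,
\begin{equation}\label{eq:start}
\sum_x|\E f_x-\E f'_x|\leq 8h\quad\text{and}\quad |\sd F-\sd F'|\leq 10h.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu:=P^\tau(z,\cdot)$ and $\nu:=P^\tau(z',\cdot)$, where $z$ and $z'$ are the current states. Take $y$ with $\mu(y)\nu(y)>0$. Both copies move to $y$ when $\eta_{j,y'}>\eta_{j,y}\max\big(\mu(y')/\mu(y),\nu(y')/\nu(y)\big)$ for all $y'\neq y$. This event has probability
$$\Big(\sum_{y'\in E}\max\Big(\frac{\mu(y')}{\mu(y)},\frac{\nu(y')}{\nu(y)}\Big)\Big)^{-1}\geq\frac{\min(\mu(y),\nu(y))}{\sum_{y'}\max(\mu(y'),\nu(y'))}.$$
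The sum of the right-hand side over $y$ is at least $(3/4)/(5/4)>1/2$, which gives the tail bound.

The two copies together visit at most $2h\rho$ boxes in blocks $1,\ldots,\rho$, and $f_x=f_x'$ for all other boxes. Finally, $\E\rho\leq 2$ and $\E\rho^2\leq 6$.
\end{proof}

\subsection{Covariances and filling epochs}\label{sec:cov}

The aim of this section is Proposition \ref{prop:key}, on which Theorem \ref{main} rests. All constants here are absolute.

Fix an occupancy statistic $F$ of order $r$ and put $\sigma:=\sd F$. We include $X_0$ in $\xi_1$, so that $F$ is a bounded function of the independent variables $\xi_1,\ldots,\xi_m$, where $m:=\lceil n/\tau\rceil$. Let $(\xi_j')$ be an independent copy of $(\xi_j)$. For a function $H$ of $(\xi_j)$, denote by $H^{[i]}$ its value after $\xi_i$ has been replaced with $\xi_i'$. Let $\cF_0$ be trivial and put
$$\cF_j:=\sigma(\xi_1,\ldots,\xi_j),\qquad \cG_{i,k}:=\sigma(\xi_1,\ldots,\xi_k,\xi_i'),\quad k\geq i,\qquad \cG_i:=\cG_{i,i}.$$

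The original and the resampled trajectory can only differ in blocks $i,\ldots,\rho_i$, where $\rho_i:=\min\{j\geq i: Z_j=Z_j^{[i]}\}$. Let $L_i:=\rho_i-i+1$ be the number of these blocks. By Lemma \ref{lem:coupling} and its proof,
\begin{equation}\label{eq:L}
\Prob\{L_i\geq l\mid\cG_i\}\leq 2^{2-l},\quad l\in\N,\qquad\text{and}\qquad |F-F^{[i]}|\leq 4hL_i.
\end{equation}
Put $M_j:=\E(F\mid\cF_j)$, $\Delta_j:=M_j-M_{j-1}$ and
$$D_j:=M_j-M_j^{[j]}=\E(F-F^{[j]}\mid\cG_j).$$
Given $\cF_{j-1}$, the variables $M_j$ and $M_j^{[j]}$ are independent and identically distributed. Hence $\Delta_j=\E(D_j\mid\cF_j)$ and, in view of \eqref{eq:L},
\begin{equation}\label{eq:D}
|\Delta_j|\leq Ch,\qquad \sum_j\E D_j^2=2\sum_j\E\Delta_j^2=2\sigma^2.
\end{equation}
We shall repeatedly interchange $\xi_j$ and $\xi_j'$. This preserves the joint distribution, keeps $\rho_j$ fixed and turns $D_j$ into $-D_j$.

Let $T_{x,1}<T_{x,2}<\ldots$ be the indices of the blocks in which box $x$ is visited. We call them the {\it filling epochs} of $x$, and take them to be infinite when they do not exist. For $q\in\N$, let $A_{j,x,q}$ be the event that $j\leq T_{x,a}\leq\rho_j$ for some $a\leq q$. Put
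$$Y_{x,q}:=\sum_{j=1}^m|D_j|\ind_{A_{j,x,q}},\qquad \Psi^{x,q}_k:=\E(Y_{x,q}\mid\cF_k),\quad k\geq 0.$$

\begin{lemma}\label{lem:Y}
For $q\in\N$, $\sum_x\E Y_{x,q}^2\leq Cqh\sigma^2$.
\end{lemma}
\begin{proof}
We have $Y_{x,q}\leq\sum_{a\leq q}\sum_j|D_j|\ind_{\{j\leq T_{x,a}\leq\rho_j\}}$. Apply the Cauchy--Schwarz inequality with the weights $(T_{x,a}-j+1)^{-2}$, whose total does not exceed $2q$. Since $T_{x,a}-j+1\leq L_j$ in every nonzero term,
$$Y_{x,q}^2\leq 2q\sum_{a\leq q}\sum_jD_j^2L_j^2\ind_{\{j\leq T_{x,a}\leq\rho_j\}}.$$
At most $hL_j$ pairs $(x,a)$ satisfy $j\leq T_{x,a}\leq\rho_j$. Therefore $\sum_xY_{x,q}^2\leq 2qh\sum_jD_j^2L_j^3$. As $D_j$ is $\cG_j$-measurable, the claim follows from \eqref{eq:L} and \eqref{eq:D}.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $k\geq 0$ and $q\geq r$. Let $G$, with $|G|\leq 2$, be a function of the first $r$ visits to box $x$ after block $k$. On the event that $x$ is visited in at most $q-r$ of the blocks $1,\ldots,k$,
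$$|\Cov(F,G\mid\cF_k)|\leq 4\Psi_k^{x,q}.$$
\end{lemma}
\begin{proof}
Given $\cF_{j-1}$, the variable $M_j^{[j]}$ is independent of $G$ and has mean $M_{j-1}$. Hence $\E(\Delta_jG\mid\cF_{j-1})=\E(D_jG\mid\cF_{j-1})$. Interchanging $\xi_j$ and $\xi_j'$, we obtain
$$\Cov(F,G\mid\cF_k)=\sum_{j>k}\E(\Delta_jG\mid\cF_k)=\frac12\sum_{j>k}\E\big(D_j(G-G^{[j]})\mid\cF_k\big).$$

Suppose that $G\neq G^{[j]}$. Then $x$ has fewer than $r$ visits in blocks $k+1,\ldots,j-1$, so that it has at most $q-1$ filling epochs before $j$. Moreover, one of the two trajectories visits $x$ in blocks $j,\ldots,\rho_j$. Thus either $A_{j,x,q}$ occurs, or its image under the interchange does. The two events contribute equally, and $|G-G^{[j]}|\leq 4$. The absolute value of the covariance is therefore at most $4\sum_{j>k}\E(|D_j|\ind_{A_{j,x,q}}\mid\cF_k)\leq 4\Psi^{x,q}_k$.
\end{proof}

\begin{assertion}\label{prop:key}
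Put $\Gamma_i:=\Cov(F,F-F^{[i]}\mid\cG_i)$. Then
$$\sum_{i=1}^m\E\Gamma_i^2\leq Cr^2h^2\sigma^2.$$
\end{assertion}
\begin{proof}
Throughout the proof, $l\in\N$, $k:=i+l-1$ and $q:=2r+l$.

\noindent{\sc Step 1}. We condition on the time at which the two trajectories merge. Since $\{L_i=l\}\in\cG_{i,k}$ and $\E(F\mid\cG_i)=M_i$,
$$\Gamma_i=\sum_{l\geq 1}\E(\Theta_{i,l}\mid\cG_i),\qquad \Theta_{i,l}:=\ind_{\{L_i=l\}}\E\big((F-M_i)(F-F^{[i]})\mid\cG_{i,k}\big).$$
By \eqref{eq:L} and the Cauchy--Schwarz inequality, $|\E(\Theta_{i,l}\mid\cG_i)|\leq 2\cdot 2^{-l/2}(\E(\Theta_{i,l}^2\mid\cG_i))^{1/2}$. Another application of the latter inequality gives
\begin{equation}\label{eq:step1}
\E\Gamma_i^2\leq C\sum_{l\geq 1}2^{-l/2}\E\Theta_{i,l}^2.
\end{equation}

\noindent{\sc Step 2}. On $\{L_i=l\}$,
$$\Theta_{i,l}=(M_k-M_i)\E(F-F^{[i]}\mid\cG_{i,k})+\Cov(F,F-F^{[i]}\mid\cG_{i,k}).$$
The first term is at most $4hl|M_k-M_i|$ in absolute value.

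Let $\cS_{i,l}$ be the set of boxes which have fewer than $r$ visits before block $i$ and are visited in blocks $i,\ldots,k$. Put $\cS^\ast_{i,l}:=\cS_{i,l}\cup\cS_{i,l}^{[i]}$. This set is $\cG_{i,k}$-measurable and has at most $2hl$ elements. On $\{L_i=l\}$ the trajectories agree after block $k$, whence
$$F-F^{[i]}=\sum_{x\in\cS^\ast_{i,l}}\big(f_x-f_x^{[i]}\big).$$
Freeze $\xi_1,\ldots,\xi_k$ and $\xi_i'$. Each summand then becomes a function of the first $r$ visits to $x$ after block $k$, and is bounded by $2$. The original trajectory visits each of these boxes in at most $r-1+l\leq q-r$ of the blocks $1,\ldots,k$. The frozen $\xi_i'$ is independent of $(\xi_j,\xi_j')_{j>k}$, so that Lemma \ref{lem:cov} applies to each summand. It bounds the absolute value of the second term by $4\sum_{x\in\cS^\ast_{i,l}}\Psi^{x,q}_k$. We conclude that
\begin{equation}\label{eq:step2}
\Theta_{i,l}^2\leq Ch^2l^2(M_k-M_i)^2+Chl\sum_{x\in\cS^\ast_{i,l}}(\Psi_k^{x,q})^2.
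\end{equation}

\noindent{\sc Step 3}. We sum over $i$ with $l$ fixed. Orthogonality of martingale increments yields $\sum_i\E(M_k-M_i)^2\leq l\sigma^2$.

Fix $x$ and abbreviate $\Psi^{x,q}$ to $\Psi$ and $Y_{x,q}$ to $Y$. If $x\in\cS_{i,l}$, then one of $T_{x,1},\ldots,T_{x,r}$ lies in $[i,i+l-1]$. This happens for at most $rl$ values of $i$. By Doob's inequality,
$$\sum_i\E\big(\ind_{\{x\in\cS_{i,l}\}}\Psi_k^2\big)\leq rl\,\E\sup_j\Psi_j^2\leq 4rl\,\E Y^2.$$
For the resampled set, interchange $\xi_i$ and $\xi_i'$ to get
$$\E\big(\ind_{\{x\in\cS^{[i]}_{i,l}\}}\Psi_k^2\big)=\E\big(\ind_{\{x\in\cS_{i,l}\}}(\Psi^{[i]}_k)^2\big)\leq 2\E\big(\ind_{\{x\in\cS_{i,l}\}}\Psi_k^2\big)+2\E\big(\Psi_k-\Psi_k^{[i]}\big)^2.$$
The variables $\Psi_k-\Psi_{i-1}$ and $\Psi_k^{[i]}-\Psi_{i-1}$ have the same distribution. Hence
$$\sum_i\E\big(\Psi_k-\Psi_k^{[i]}\big)^2\leq 4\sum_i\E(\Psi_{i+l-1}-\Psi_{i-1})^2\leq 4l\,\E Y^2.$$
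Summing over $x$ and using Lemma \ref{lem:Y}, we find
$$\sum_i\E\sum_{x\in\cS^\ast_{i,l}}(\Psi_k^{x,q})^2\leq Crl\sum_x\E Y_{x,q}^2\leq Crl(2r+l)h\sigma^2.$$
Together with \eqref{eq:step2} this gives $\sum_i\E\Theta_{i,l}^2\leq Cr^2l^3h^2\sigma^2$. It remains to substitute this bound into \eqref{eq:step1}.
\end{proof}

\subsection{A Fourier mode of the painted torus}\label{sec:fourier}

The painting model is the scheme of Section \ref{sec:model} with
$$X_t=(W_t^{(1)},W_t^{(2)},\omega_t),\qquad B(X_t)=\{W_t^{(1)},W_t^{(2)}\},$$
where the $\omega_t$ are the independent coin tosses which resolve ties. The walks are stationary, so it is immaterial that painting starts at time $1$. Here $b=2$ and $\tau\leq CN^2$, with $C$ depending on $d$, see \cite[Section 5.3]{LP}.

Put $s_x:=1$ if site $x$ is eventually red, and $s_x:=-1$ otherwise. Let $\cP_t$ be the set of sites painted by time $t$, and let $\cH_t:=\sigma(X_0,\ldots,X_t)$. For weights $w_x\in[-1,1]$, the sum $\sum_{x\in\cP_n}w_xs_x$ is an occupancy statistic of order $1$. With $N$ fixed and $n\to\infty$, it converges a.s.\ and boundedly to $\sum_xw_xs_x$. Therefore \eqref{eq:start} and the bound in Theorem \ref{main} extend to $\sum_xw_xs_x$, for any initial state.

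The next proposition is needed only for Theorem \ref{paint}(b). Let $d=3$ and $\chi(x):=\cos(2\pi x_1/N)$. For $N\geq 3$, we have $\sum_x\chi(x)=0$ and $\sum_x\chi(x)^2=N^3/2$.

\begin{assertion}\label{prop:mode}
There are $\varepsilon,c>0$ such that, with $n_0:=\lfloor\varepsilon N^3\rfloor$, the variables
$$H:=\sum_x\chi(x)s_x\quad\text{and}\quad\Lambda:=\sum_{x\notin\cP_{n_0}}\chi(x)=-\sum_{x\in\cP_{n_0}}\chi(x)$$
satisfy $\Var H\geq cN^5$ and $\Var\Lambda\geq cN^5$ for all large $N$.
\end{assertion}
\begin{proof}
Let $\ell:=AN^2$, where $A\in\N$ and $\varepsilon\leq 1/4$ will be chosen later. Consider the time intervals $I=(t,t+\ell]$, where $t$ is a positive multiple of $\ell$ and $t+\ell\leq n_0$. For large $N$ there are at least $\varepsilon N/(2A)$ of them. We shall show that the increment over $I$ of each of the martingales $\E(H\mid\cH_t)$ and $\E(\Lambda\mid\cH_t)$ is at least $N^2$ in absolute value, with probability bounded away from $0$. The claim then follows from orthogonality of the increments.

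\noindent{\sc Step 1}. Under the stationary start, $\E s_x=0$ by symmetry. The probability $\theta_t$ that the stationary walks miss a given site during $n_0-t$ steps does not depend on the site. It satisfies $1/2\leq\theta_t\leq 1$ and $|\theta_{t+\ell}-\theta_t|\leq 2\ell/N^3$. The Markov property and \eqref{eq:start} give
$$\E(H\mid\cH_t)=\sum_{x\in\cP_t}\chi(x)s_x+O(N^2),\qquad \E(\Lambda\mid\cH_t)=-\theta_t\sum_{x\in\cP_t}\chi(x)+O(N^2).$$
Put $\mathcal{N}:=\cP_{t+\ell}\setminus\cP_t$ and note that $|\cP_t|\leq 2\varepsilon N^3$. The increments of the two martingales over $I$ are thus
\begin{equation}\label{eq:incr}
\sum_{x\in\mathcal{N}}\chi(x)s_x\quad\text{and}\quad-\theta_{t+\ell}\sum_{x\in\mathcal{N}}\chi(x),
\end{equation}
up to errors bounded by $C_0N^2+4\varepsilon\ell$. The constant $C_0$ does not depend on $A$ and $\varepsilon$.

\noindent{\sc Step 2}. Let $2\gamma>0$ be the probability that the lazy walk on $\Z^3$ never returns to its starting point. Choose $A$ so that $\gamma A/8\geq C_0+1$.

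Let $\mathcal{E}^{\pm}$ be the event that $\chi(W^{(1)}_u)\geq 1/2$ and $\pm\chi(W^{(2)}_u)\geq 1/2$ for all $u\in I$. By stationarity and Donsker's theorem, both events have probability at least some $\delta=\delta(A)>0$ for large $N$. On $\mathcal{E}^-$ every $x\in\mathcal{N}$ satisfies $\chi(x)s_x\geq 1/2$. On $\mathcal{E}^+$ every $x\in\mathcal{N}$ satisfies $\chi(x)\geq 1/2$.

\noindent{\sc Step 3}. We check that $\Prob\{|\mathcal{N}|<\gamma\ell\}\leq\delta/2$ for small $\varepsilon$ and large $N$. Fix $K\in\N$. Call $u\in I$ {\it fresh} if $W^{(1)}_u$ differs from $W^{(1)}_{u-1},\ldots,W^{(1)}_{u-K}$. For $N>K$, time reversal shows that this has probability at least $2\gamma$. The corresponding indicators are $K$-dependent. By Chebyshev's inequality, there are at least $3\gamma\ell/2$ fresh times with probability tending to $1$.

Call $u\in I$ {\it spoilt} if the site $W^{(1)}_u$ was visited by $W^{(1)}$ before time $u-K$, or by $W^{(2)}$ up to time $u$. The $v$-step return probability on the torus is at most $C(v^{-3/2}+N^{-3})$. Hence $u$ is spoilt with probability at most $C(K^{-1/2}+\varepsilon)$. Choose $K$ large and $\varepsilon\leq\gamma/32$ small. Then, by Markov's inequality, more than $\gamma\ell/2$ times are spoilt with probability at most $\delta/4$. Every fresh time which is not spoilt adds a new site to $\mathcal{N}$, and the desired bound follows.

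Consequently, each of the events $\mathcal{E}^\pm\cap\{|\mathcal{N}|\geq\gamma\ell\}$ has probability at least $\delta/2$. On such an event the appropriate sum in \eqref{eq:incr} is at least $\gamma\ell/4$ in absolute value. The martingale increment is then at least $\gamma\ell/4-4\varepsilon\ell-C_0N^2\geq N^2$ in absolute value.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}

We keep the notation of Section \ref{sec:cov} and put $Q:=\sum_{j=1}^m\E(\Delta_j^2\mid\cF_{j-1})$. The theorem of Heyde and Brown \cite{HB}, applied with fourth moments, states that
\begin{equation}\label{eq:HB}
\dist(F)\leq C\Big(\sigma^{-4}\sum_{j=1}^m\E\Delta_j^4+\sigma^{-4}\E(Q-\sigma^2)^2\Big)^{1/5}
\end{equation}
for an absolute constant $C$. By \eqref{eq:D}, $\sum_j\E\Delta_j^4\leq Ch^2\sigma^2$.

Put $v_j:=\Var(F\mid\cF_j)$. Then $v_0=\sigma^2$, $v_m=0$ and $v_{j-1}=\E(\Delta_j^2\mid\cF_{j-1})+\E(v_j\mid\cF_{j-1})$. It follows that
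$$Q-\sigma^2=\sum_{j=1}^m\big(v_j-\E(v_j\mid\cF_{j-1})\big).$$
The summands are martingale differences, and the $j$th has second moment $\frac12\E(v_j-v_j^{[j]})^2$. Further,
$$v_j-v_j^{[j]}=\Var(F\mid\cG_j)-\Var(F^{[j]}\mid\cG_j)=\Gamma_j-\Cov(F^{[j]},F^{[j]}-F\mid\cG_j).$$
The last covariance is obtained from $\Gamma_j$ by interchanging $\xi_j$ and $\xi_j'$, so it has the same distribution as $\Gamma_j$. By Proposition \ref{prop:key},
$$\E(Q-\sigma^2)^2\leq 2\sum_{j=1}^m\E\Gamma_j^2\leq Cr^2h^2\sigma^2.$$
Inserting the two bounds into \eqref{eq:HB} gives $\dist(F)\leq C(rh/\sigma)^{2/5}$. \qed

\subsection{Proof of Corollary \ref{dutko}}

Sufficiency is contained in Theorem \ref{main}. Suppose that the variance is bounded along a subsequence. The variables are integer-valued, so by Chebyshev's inequality their largest atoms stay bounded away from $0$ along this subsequence. This rules out asymptotic normality. \qed

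\subsection{Proof of Theorem \ref{lower}}

Put $s:=\lfloor n/2\rfloor$. Couple the continuation of the chain after time $s$, as in Lemma \ref{lem:coupling}, with a copy started from an independent stationary state. Let $J_x'$ indicate that this copy visits $x$ in its first $s$ steps. Then $(J_x')$ is an independent copy of $(J_x)$. The variable
$$R:=\sum_x(J_x+J_x'-J_xJ_x')$$
differs from $\cK_n(1)$ by at most $2h\rho+b$. Hence $\sd\cK_n(1)\geq\sd R-Ch$.

Put $q_x:=\E J_x$. Then
$$R=\sum_xq_x^2+\sum_x(1-q_x)J_x+\sum_x(1-q_x)J_x'-\sum_x(J_x-q_x)(J_x'-q_x).$$
All these series converge absolutely and are bounded. The last one is uncorrelated with the preceding ones, and its variance equals $\sum_{x,y}(\Cov(J_x,J_y))^2$. This is therefore a lower bound for $\Var R$. \qed

\subsection{Proof of Theorem \ref{paint}}

Put $S:=\sum_xs_x=2\mathcal{R}_N-N^d$, so that $\E S=0$.

\noindent{\sc Proof of} (a). As explained in Section \ref{sec:fourier}, Theorem \ref{main} gives
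$$\dist(\mathcal{R}_N)=\dist(S)\leq C(N^2/\sd S)^{2/5}.$$
Both rates now follow from \eqref{eq:miller}.

\noindent{\sc Proof of} (b). We shall apply Theorem \ref{main} twice. The first application shows that the unpainted set can have a large Fourier coefficient. The second shows that the rest of the painting then has large fluctuations.

Take $n_0$, $H$ and $\Lambda$ from Proposition \ref{prop:mode}. The variable $\Lambda$ is a centered occupancy statistic of order $1$, and $\sd\Lambda\geq cN^{5/2}$. By Theorem \ref{main} it is asymptotically normal. Thus, for each $y>0$, the event $\Omega_y:=\{|\Lambda|\geq y\sd\Lambda\}$ satisfies
\begin{equation}\label{eq:Omega}
\lim_{N\to\infty}\Prob(\Omega_y)=2\bar\Phi(y).
\end{equation}

Given $\cH_{n_0}$, the variable $S$ equals a constant plus $\sum_xw_x\tilde s_x$. Here $w$ is the indicator of the complement of $\cP_{n_0}$, and $\tilde s$ is the painting of a blank torus by the chain restarted from $X_{n_0}$. Denote by $\varsigma$ the conditional standard deviation of $S$.

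Consider the covariance matrix $\Sigma(x,x'):=\E s_xs_{x'}$ under the stationary start. It is symmetric, nonnegative definite and translation invariant. Hence $\chi$ is an eigenvector of $\Sigma$, with eigenvalue $\Var H/\|\chi\|^2$. Since $\langle w,\chi\rangle=\Lambda$,
$$\langle w,\Sigma w\rangle\geq\frac{\Var H}{\|\chi\|^4}\,\Lambda^2\geq\frac{c\Lambda^2}{N}.$$
By \eqref{eq:start}, $\varsigma\geq c|\Lambda|N^{-1/2}-CN^2$. So there are constants $c_1,y_0>0$ such that, for all large $N$,
$$\varsigma\geq c_1yN^2\quad\text{on }\Omega_y,\qquad y\geq y_0.$$

Fix $a>0$. A normal variable with an arbitrary mean lies at least $a/c_1$ standard deviations away from $0$ with probability at least $2\bar\Phi(a/c_1)$. Applying Theorem \ref{main} conditionally on $\cH_{n_0}$, we obtain on $\Omega_y$
$$\Prob\{|S|\geq ayN^2\mid\cH_{n_0}\}\geq\Prob\{|S|\geq(a/c_1)\varsigma\mid\cH_{n_0}\}\geq 2\bar\Phi(a/c_1)-Cy^{-2/5}.$$
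The right-hand side is at least $\bar\Phi(a/c_1)$ once $y$ exceeds a threshold which depends only on $a$. For such $y$, relation \eqref{eq:Omega} entails
$$\liminf_{N\to\infty}\Prob\{|S|\geq ayN^2\}\geq 2\bar\Phi(a/c_1)\bar\Phi(y).$$

According to \eqref{eq:miller}, $\sd S\leq C_1N^2$ for a constant $C_1$. By the portmanteau theorem, every limit point $\zeta$ of $S/\sd S$ therefore satisfies
$$\Prob\{|\zeta|\geq ay/C_1\}\geq 2\bar\Phi(a/c_1)\bar\Phi(y)$$
for all large $y$. Given $\kappa>0$, choose $a$ so that $\kappa a^2/C_1^2\geq 1$. Then
$$\E\exp(\kappa\zeta^2)\geq 2\bar\Phi(a/c_1)\eee^{y^2}\bar\Phi(y)$$
for all large $y$, and the right-hand side tends to infinity as $y\to\infty$. \qed

\subsection{Proof of Corollary \ref{vacant}}

By translation invariance we may start the walk from the uniform distribution. The number in question is then $N^d-\cK_n(1)$, with $n=\lfloor uN^d\rfloor$, $b=1$ and $\tau\leq CN^2$.

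Windisch \cite{Windisch} proved that, for $d\geq 3$ and $v>0$, the non-lazy walk avoids a fixed finite set $K\subset\Z^d$ up to time $vN^d$ with probability tending to $\exp(-v\,{\rm cap}\,K)$. Let $g$ be the Green function of the simple random walk on $\Z^d$. Then ${\rm cap}\{0,z\}=2/(g(0)+g(z))$, a formula which is also valid for $z=0$.

In $\lfloor n/2\rfloor$ steps the lazy walk makes $(1+o(1))uN^d/4$ moves, with probability tending to $1$. Hence, for each fixed $z\in\Z^d$,
$$\lim_{N\to\infty}\Cov(J_0,J_z)=\exp\Big(-\frac{u}{2(g(0)+g(z))}\Big)-\exp\Big(-\frac{u}{2g(0)}\Big)\geq cg(z),$$
where $c$ depends only on $u$ and $d$. By Fatou's lemma,
$$\liminf_{N\to\infty}N^{-d}\sum_{x,y}\big(\Cov(J_x,J_y)\big)^2\geq c^2\sum_{z\in\Z^d}g(z)^2.$$
The last series is positive for $d\geq 5$. It is infinite for $d=4$, because then $g(z)\asymp|z|^{-2}$. In both cases Theorem \ref{lower} gives $\sd\cK_n(1)/N^2\to\infty$, and Theorem \ref{main} applies. \qed

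\subsection{Proof of Corollary \ref{words}}

The windows of length $k$ form a stationary Markov chain with $\tau\leq k$. Each state is its own box, so that $b=1$. Since $\beta_n\leq n$, the assumption forces $k/n\to 0$. Put $s:=\lfloor n/2\rfloor$, $\lambda_w:=np_w$ and $q_w:=\E J_w$. By Theorems \ref{main} and \ref{lower}, keeping only the diagonal terms in the latter, it is enough to show that
\begin{equation}\label{eq:words}
\sum_{|w|=k}q_w^2(1-q_w)^2\geq c(\beta_n-k)
\end{equation}
for large $n$, with $c$ depending only on $p^\ast$.

Let $\nu$ be the number of occurrences of $w$ in the first $s$ windows. Two windows at distance $j$ both show $w$ with probability at most $p_w(p^\ast)^j$ if $j<k$, and with probability $p_w^2$ otherwise. Hence $\E\nu^2\leq C\E\nu+(\E\nu)^2$. For $p_w>0$ this gives
\begin{equation}\label{eq:q1}
q_w\geq(\E\nu)^2/\E\nu^2\geq c\min(1,\lambda_w).
\end{equation}

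Assume now that $\lambda_w\leq(n/k)^{1/2}$, so that $kp_w\leq 1/4$ for large $n$. Put $z:=p_w(1+4kp_w)$. Then $z\leq 2p_w\leq 1/2$ and $z(1-z)^{k-1}\geq p_w$. Let $\pi_t$ be the probability that $w$ does not occur in the first $t$ windows, with $\pi_t:=1$ for $t\leq 0$. Window $t$ is independent of windows $1,\ldots,t-k$, whence $\pi_{t-1}-\pi_t\leq p_w\pi_{t-k}$.

We claim that $\pi_t\geq(1-z)\pi_{t-1}$ for all $t$. Indeed, if this holds for all smaller indices, then
$$p_w\pi_{t-k}\leq p_w(1-z)^{-(k-1)}\pi_{t-1}\leq z\pi_{t-1},$$
and the claim follows by induction. Since $-\log(1-z)\leq z+z^2\leq p_w+8kp_w^2$, we infer
\begin{equation}\label{eq:q2}
(1-q_w)^2=\pi_s^2\geq(1-z)^n\geq\exp(-\lambda_w-8k\lambda_w^2/n)\geq\eee^{-8}\eee^{-\lambda_w}.
\end{equation}

There are at most $(nk)^{1/2}$ words with $\lambda_w>(n/k)^{1/2}$. Their total contribution to $\beta_n$ does not exceed $(nk)^{1/2}\exp(-(n/k)^{1/2})\leq k$. For the other words we combine \eqref{eq:q1} and \eqref{eq:q2}, and \eqref{eq:words} follows. \qed

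\end{document}
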